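\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\tw}{tw}

\begin{document}
\title{A note on Ramsey numbers of partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite poset $P$, let $r_t(P;q)$ be the least size of a poset in which any $q$-coloring of the $t$-element chains leaves some induced copy of $P$ monochromatic. We prove that $r_t(P;q)$ is at most a tower of height $t$ in a polynomial of $|P|$. This height is optimal when $t=2$ or $q\geq 4$. For instance, two-colorings of comparable pairs satisfy $r_2(P;2)\leq 2^{2n^4}$ whenever $P$ has $n$ elements. The host poset is explicit and has the same dimension as $P$. The proof is an Erd\H{o}s--Rado-type argument, carried out in a lexicographic product around a random base point.
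\end{abstract}

\maketitle

\section{Introduction}

Write $r(K_n^{(t)};q)$ for the least $N$ such that, however the $t$-subsets of an $N$-set are colored with $q$ colors, there is an $n$-set whose $t$-subsets all look alike. These numbers are finite by Ramsey's theorem~\cite{R30}, and they grow like towers. Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. If $t=2$ and $q\geq2$, or if $t\geq3$ and $q\geq 4$, then for large $n$
\begin{equation}\label{eq:classical}
\tw_t(c'n)\leq r(K_n^{(t)};q)\leq \tw_t(c''n),
\end{equation}
with positive constants $c'$ and $c''$ depending on $t$ and $q$. The upper bound is due to Erd\H{o}s and Rado~\cite{ER52}, and the lower bounds to Erd\H{o}s~\cite{E47} and to Erd\H{o}s and Hajnal (see~\cite{GRS90}).

Our subject is the corresponding problem for partial orders. All posets below are finite and nonempty. A \emph{copy} of a poset $P$ in a poset $Q$ is a subset of $Q$ which, with the inherited order, is isomorphic to $P$. Thus copies are induced: incomparable elements have to stay incomparable. A \emph{$t$-chain} is a set of $t$ pairwise comparable elements. We write $Q\to(P)^t_q$ if for every $q$-coloring of the $t$-chains of $Q$ there is a copy of $P$ all of whose $t$-chains have the same color, and we let $r_t(P;q)$ be the least size of such a $Q$.

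That $r_t(P;q)$ is finite is one of the basic facts of structural Ramsey theory, and goes back to Ne\v{s}et\v{r}il and R\"odl~\cite{NR84} and to Paoli, Trotter, and Walker~\cite{PTW85}. For $t=1$, lexicographic powers give $r_1(P;q)\leq |P|^q$, and Kierstead and Trotter~\cite{KT87} showed that for two colors the worst case is indeed quadratic. For $t\geq2$, the existing proofs are much more expensive. They use the product Ramsey theorem~\cite{PTW85}, the partite construction~\cite{NR18}, or the Graham--Rothschild theorem~\cite{M18}. The first of these, in its usual form, applies Ramsey's theorem once for each of $\dim P$ coordinates, where the \emph{dimension} $\dim P$ is the least number of linear orders with intersection $P$. The outcome is a tower whose height increases with $\dim P$. Colorings of chains in Boolean lattices have also been studied~\cite{CS18, KMOWY24}. However, coloring each chain according to the sizes of its members shows that a Boolean lattice which works for the $n$-chain has at least $2^{r(K_n^{(t)};q)-1}$ elements, one exponential more than in~\eqref{eq:classical}.

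For graphs, asking for induced copies does not change the type of growth: Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM25} showed that a random graph on $2^{O(n)}$ vertices is an induced Ramsey graph for any given graph on $n$ vertices. Transitivity is an obstacle to such constructions for posets. A host may need exponentially long chains, and a single long directed path between two elements is enough to make them comparable. As far as we know, it has remained open whether $r_2(P;2)$ is at most exponential in a power of $|P|$.

We show that it is, and that posets have the same tower height as hypergraphs for every $t$. This follows from a recursion which holds for each poset separately.

\begin{theorem}\label{thm:main}
Let $t,q\geq2$, and let $P$ and $X$ be posets with $X\to(P)^{t-1}_q$. Then there is a poset $Q$ with $|Q|=q^{2|X|^t}$ and $\dim Q\leq\dim X$ such that $Q\to(P)^t_q$. In particular,
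\[
r_t(P;q)\leq q^{2R^t},\qquad\text{where } R=r_{t-1}(P;q).
\]
\end{theorem}

Starting from $t=1$ and iterating, we obtain the following bound.

\begin{corollary}\label{cor:main}
Let $t,q\geq2$ and $c=\frac13(t+1)!\log_2 q$. Every poset $P$ with $n$ elements satisfies
\[
r_t(P;q)\leq\tw_t(cn^{2q}),
\]
and this is witnessed by a poset of the same dimension as $P$.
\end{corollary}

If $P$ is the $n$-chain, then $r_t(P;q)\geq r(K_n^{(t)};q)$, because any coloring of all $t$-subsets of a poset restricts to its $t$-chains. By~\eqref{eq:classical}, the height of the tower in Corollary~\ref{cor:main} therefore cannot be lowered when $t=2$ or $q\geq4$. We do not determine the correct power of $n$ at the top. In terms of graphs, the case $t=q=2$ says that each comparability graph on $n$ vertices has an induced Ramsey graph on at most $2^{2n^4}$ vertices which is again a comparability graph.

The same argument applies to the Ramsey theorem for permutations, proved by B\"ottcher and Foniok~\cite{BF13} and by Soki\'c~\cite{S13}. Call an entry of a permutation a \emph{corner} if it is first or last in position and also smallest or largest in value. Call a permutation \emph{peelable} if it can be reduced to a single entry by repeatedly deleting a corner of what remains. This class includes the monotone permutations, all permutations of length at most three, and twenty of those of length four.

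\begin{theorem}\label{thm:perm}
Let $t$, $q$, and $c$ be as in Corollary~\ref{cor:main}, let $\sigma$ be a peelable permutation of length $t$, and let $\pi$ be any permutation of length $n$. Then there is a permutation $\rho$ of length at most $\tw_t(cn^{2q})$ with the following property. For every $q$-coloring of the occurrences of the pattern $\sigma$ in $\rho$, there is an occurrence of $\pi$ inside which all occurrences of $\sigma$ have the same color.
\end{theorem}

The outline of the proof is that of Erd\H{o}s and Rado~\cite{ER52}: we look for a copy of $X$ in which the color of a chain does not depend on its least element. As in the familiar proofs of their theorem, each new element is chosen to imitate one fixed reference point. In a linear order the candidates for the new element form a decreasing sequence of sets, but this is no longer possible when some new elements must be incomparable to old ones. We get around this by giving each element of $X$ its own coordinate and letting it alter only the coordinates below it. The resulting host is a variant of the Hahn product over a partially ordered index set, known from the theory of ordered groups~\cite{CHH63}.

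\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:perm}}

It is convenient to work with the linear orders that define a poset rather than with the poset itself.

\begin{definition}
A \emph{$d$-order} is a finite nonempty set $X$ with $d$ linear orders $<_1,\dots,<_d$. An \emph{embedding} of one $d$-order into another is a map that preserves each $<_i$, and its image is a \emph{copy}. The \emph{underlying poset} of $X$ is given by setting $x<y$ if $x<_i y$ for all $i$. For $x\in X$, we write
\[
D(x)=\{w\in X : w\leq x\}\qquad\text{and}\qquad U(x)=\{y\in X : y>x\}.
\]
\end{definition}

The underlying posets of $d$-orders are exactly the posets of dimension at most $d$, and a copy of a $d$-order is also a copy of its underlying poset. Permutations are the same as $2$-orders, with the entries ordered by position and by value. All of our hosts come from the following construction.

\begin{construction}\label{cnst:Y}
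Let $X$ be a $d$-order and $b$ a positive integer. We turn the set $[b]^X$ of functions from $X$ to $[b]=\{1,\dots,b\}$ into a $d$-order. Given distinct $u,v\in[b]^X$ and $i\in[d]$, let $w$ be the $<_i$-largest element of $X$ at which $u$ and $v$ differ, and put
\[
u<_i v\quad\text{if and only if}\quad u(w)<v(w).
\]
Each $<_i$ is a lexicographic order and is therefore linear.
\end{construction}

The main step is the next lemma. To avoid degenerate cases in its proof, we let the coloring be defined on all subsets of the host.

\begin{lemma}\label{lm:step}
Let $t,q\geq2$, let $X$ be a $d$-order with $m$ elements, and let $Y=[b]^X$ with $b=q^{2m^{t-1}}$, so that $|Y|=q^{2m^t}$. For every $q$-coloring $\chi$ of the subsets of $Y$, there are an embedding $\varphi\colon X\to Y$ and a $q$-coloring $\chi'$ of $\binom{X}{t-1}$ such that
\[
\chi\bigl(\varphi(S\cup\{x\})\bigr)=\chi'(S)\qquad\text{for all } x\in X \text{ and } S\in\binom{U(x)}{t-1}.
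\]
\end{lemma}

\begin{proof}
We will associate a map $\varphi_z\colon X\to Y$ with every base point $z\in Y$. Each of these maps will have the required coloring property, and we will show that for a random $z$ the map is an embedding with positive probability.

For $z\in Y$ and $x\in X$, consider the \emph{fiber}
\[
F(z,x)=\{u\in Y : u(w)=z(w)\text{ for all } w\in X\setminus D(x)\}.
\]
For fixed $x$, these fibers partition $Y$. We define $\varphi_z(x)$ for one $x$ at a time, in decreasing order with respect to $<_1$. When we reach $x$, the map $\varphi_z$ is already defined on $U(x)$, and so the color
\[
\chi_z(S)=\chi\bigl(\varphi_z(S)\cup\{z\}\bigr)
\]
makes sense for every $S\subseteq U(x)$. Let $\varphi_z(x)$ be the $<_1$-largest element $u\in F(z,x)$ satisfying
\begin{equation}\label{eq:imitate}
\chi\bigl(\varphi_z(S)\cup\{u\}\bigr)=\chi_z(S)\qquad\text{for all } S\in\binom{U(x)}{t-1}.
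\end{equation}
There is such an element, since $u=z$ is a solution. For the same reason, $\varphi_z(x)\geq_1 z$. No element $w>_1x$ belongs to $D(x)$, so $\varphi_z(x)$ and $z$ agree at all such $w$. It follows that
\begin{equation}\label{eq:weak}
\varphi_z(x)(x)\geq z(x).
\end{equation}
We say that $z$ is \emph{stuck at $x$} if equality holds in~\eqref{eq:weak}.

\begin{claim}\label{cl:emb}
If $z$ is not stuck at any element of $X$, then $\varphi_z$ is an embedding.
\end{claim}

\begin{proof}
Suppose that $x<_i y$. An element $w>_i y$ lies in neither $D(x)$ nor $D(y)$, so $\varphi_z(x)$ and $\varphi_z(y)$ both take the value $z(w)$ there. Moreover, $y\notin D(x)$ and $z$ is not stuck at $y$, which gives
\[
\varphi_z(x)(y)=z(y)<\varphi_z(y)(y).
\]
Hence $y$ is the $<_i$-largest element at which the two functions differ, and $\varphi_z(x)<_i\varphi_z(y)$.
\end{proof}

To find a base point that is never stuck, we show that $\varphi_z(x)$ carries very little information about the values of $z$ on $D(x)$. This is where transitivity works in our favor.

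\begin{claim}\label{cl:few}
Let $x\in X$, $z\in Y$, and $z'\in F(z,x)$. If $\chi_z$ and $\chi_{z'}$ agree on $\binom{U(x)}{t-1}$, then $\varphi_z(x)=\varphi_{z'}(x)$.
\end{claim}

\begin{proof}
We use downward induction on $x$ with respect to $<_1$. Let $y\in U(x)$. By transitivity, $D(x)\subseteq D(y)$ and $U(y)\subseteq U(x)$. The first inclusion gives $z'\in F(z,y)$, and the second shows that $\chi_z$ and $\chi_{z'}$ agree on $\binom{U(y)}{t-1}$. The induction hypothesis now yields $\varphi_z(y)=\varphi_{z'}(y)$.

Thus $\varphi_z$ and $\varphi_{z'}$ coincide on $U(x)$. Consequently, the conditions~\eqref{eq:imitate} on $u$ are the same for $z$ as for $z'$. Since also $F(z,x)=F(z',x)$, the largest solution is the same in both cases.
\end{proof}

\begin{claim}\label{cl:stuck}
For each $x\in X$, a uniformly random $z\in Y$ is stuck at $x$ with probability less than $1/m$.
\end{claim}

\begin{proof}
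Condition on the fiber $F=F(z,x)$. There are at most $q^{m^{t-1}}$ colorings of $\binom{U(x)}{t-1}$ with $q$ colors, so Claim~\ref{cl:few} implies that the set
\[
L=\{\varphi_{z'}(x)(x) : z'\in F\}\subseteq[b]
\]
has at most $q^{m^{t-1}}$ elements. If $z$ is stuck at $x$, then $z(x)\in L$. But $L$ depends only on $F$ and $x$, while $z(x)$ is uniform on $[b]$ given $F$, because $x\in D(x)$. The conditional probability of being stuck is therefore at most
\[
\frac{|L|}{b}\leq q^{-m^{t-1}}\leq 2^{-m}<\frac1m. \qedhere
\]
\end{proof}

By Claim~\ref{cl:stuck} and the union bound, some $z\in Y$ is not stuck at any of the $m$ elements of $X$. Take $\varphi=\varphi_z$, which is an embedding by Claim~\ref{cl:emb}, and put $\chi'(S)=\chi(\varphi(S)\cup\{z\})$. The required identity is~\eqref{eq:imitate} with $u=\varphi_z(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\dim X$ and view $X$ as a $d$-order by choosing $d$ linear orders with intersection $X$. Let $Q$ be the underlying poset of the $d$-order $Y$ from Lemma~\ref{lm:step}. It has $q^{2|X|^t}$ elements and dimension at most $d$.

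Consider a $q$-coloring of the $t$-chains of $Q$. Extend it arbitrarily to a $q$-coloring $\chi$ of all subsets, and take $\varphi$ and $\chi'$ from the lemma. As $X\to(P)^{t-1}_q$, there are a copy $P'$ of $P$ in $X$ and a color $j$ such that $\chi'(S)=j$ for every $(t-1)$-chain $S$ of $P'$. Each $t$-chain of $P'$ can be written as $S\cup\{x\}$, where $x$ is its least element and $S\subseteq U(x)$ is a $(t-1)$-chain of $P'$. Its image under $\varphi$ therefore has color $j$. So $\varphi(P')$ is a copy of $P$ in $Q$ all of whose $t$-chains have color $j$.
\end{proof}

To start the recursion we need the well-known bound for colorings of single elements. We include its proof in order to keep track of the linear orders.

\begin{lemma}\label{lm:points}
For every $q\geq1$ and every $d$-order $B$ with $n$ elements, there is a $d$-order $B_q$ with $n^q$ elements in which every $q$-coloring of the elements produces a monochromatic copy of $B$.
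\end{lemma}

\begin{proof}
Let $B_1=B$. For $q\geq2$, let $B_q=B\times B_{q-1}$, where $(x,u)<_i(y,v)$ if $x<_iy$, or if $x=y$ and $u<_iv$. If each of the blocks $\{x\}\times B_{q-1}$ has an element of color $q$, then picking one such element from each block gives a monochromatic copy of $B$. Otherwise some block uses only $q-1$ colors, and we apply induction inside it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Define $m_1=n^q$ and $m_s=q^{2m_{s-1}^s}$ for $s\geq2$. View $P$ as a $d$-order with $d=\dim P$. By Lemma~\ref{lm:points} and $t-1$ applications of Theorem~\ref{thm:main}, there is a poset $Q$ with $m_t$ elements and dimension at most $d$ such that $Q\to(P)^t_q$. Since $Q$ contains a copy of $P$, its dimension is exactly $d$. It remains to check that
\begin{equation}\label{eq:tower}
m_s\leq\tw_s\bigl(c_sn^{2q}\bigr)\quad\text{for all } s\geq2,\qquad\text{where } c_s=\tfrac13(s+1)!\log_2q.
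\end{equation}
For $s=2$ this is an equality. For the induction step, note that $\tw_i(x)^k\leq\tw_i(kx)$ whenever $i\geq2$, $x\geq1$, and $k$ is a positive integer. This is clear for $i=2$, and it passes from $i$ to $i+1$ because $ky\leq y^k$ for $y\geq2$. Now let $s\geq3$. Then $m_{s-1}\geq q^2\geq2\log_2q$, and so
\[
\log_2m_s=2m_{s-1}^s\log_2q\leq m_{s-1}^{s+1}\leq\tw_{s-1}\bigl((s+1)c_{s-1}n^{2q}\bigr)=\tw_{s-1}\bigl(c_sn^{2q}\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
We regard permutations as $2$-orders. By~\eqref{eq:tower}, it is enough to show, by induction on $t\geq1$, that for all $\sigma$ and $\pi$ there is a suitable $\rho$ of length $m_t$. The case $t=1$ is Lemma~\ref{lm:points}.

For $t\geq2$, choose a corner $a$ of $\sigma$ such that $\sigma-a$ is peelable. Reversing one of the two orders simultaneously in $\sigma$, $\pi$, and $\rho$ affects neither peelability nor the property we want. We may therefore assume that $a$ is the least element of $\sigma$ in both orders. Let $X$ be the permutation of length $m_{t-1}$ that the induction hypothesis provides for $\sigma-a$ and $\pi$, and let $\rho$ be the $2$-order $Y$ from Lemma~\ref{lm:step}. It has length $m_t$.

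Given a $q$-coloring of the copies of $\sigma$ in $\rho$, extend it to all subsets and take $\varphi$ and $\chi'$ from the lemma. There is a copy $\pi'$ of $\pi$ in $X$ such that $\chi'$ is constant on the copies of $\sigma-a$ in $\pi'$. Every copy of $\sigma$ in $\pi'$ has the form $S\cup\{x\}$, where $S\subseteq U(x)$ is a copy of $\sigma-a$. Hence all copies of $\sigma$ in $\varphi(\pi')$ have the same color.
\end{proof}

\section{Concluding remarks}

The largest value of $r_2(P;2)$ over posets with $n\geq3$ elements lies between $2^{n/2}$ and $2^{2n^4}$. In view of the result for graphs~\cite{ACDFM25}, one may ask whether it is $2^{O(n)}$. By Theorem~\ref{thm:main}, a bound of this form for $q$ colors would give $r_t(P;q)\leq\tw_t(O(n))$ for every $t\geq2$, matching~\eqref{eq:classical} up to the constant at the top. Passing through colorings of single elements, as we do, cannot achieve this, since $r_1(P;2)$ can be quadratic in $n$~\cite{KT87}.

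Lemma~\ref{lm:step} removes an element from a colored configuration only when that element is extreme in every one of the linear orders. It therefore says nothing about colorings of incomparable pairs in posets of dimension three or more, or about the patterns $2143$, $2413$, $3142$, and $3412$, which have no corner. We do not know whether the tower height equals the size of the colored configuration in these cases.

\end{document}
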